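\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\M}{\overline{M}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{\'Etale BPS states of a curve by an orbit count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Bryan and Pandharipande that the
\'etale BPS invariants of a curve in a Calabi--Yau 3--fold are integers.
The \'etale Gromov--Witten series is written as a sum over covers decorated
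by a set of points. An orbit count sorts these covers into families, each
of which sums to a single multiple cover series $\sum u^k/k$. The argument
uses no congruences, symmetric groups, or product expansions.
\end{abstract}

\maketitle

\section{Introduction and Results}

\subsection{The Gopakumar--Vafa formula}
The Gromov--Witten invariants of a Calabi--Yau 3--fold are rational
numbers. Gopakumar and Vafa \cite{GV} predicted that their generating
function is an integer combination of the series
\[
\sum_{k>0}\tfrac1k\left(2\sin\tfrac{kt}{2}\right)^{2g-2}q^{k\beta},
\]
where $g$ is a genus and $\beta$ is a curve class. The coefficients are
called BPS invariants. Ionel and Parker \cite{IP} proved their integrality
for closed symplectic Calabi--Yau 6--manifolds.

Bryan and Pandharipande \cite{BP1} had earlier found an integrality of a
finer kind. They kept only the contribution of the unramified covers of one
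fixed curve, and showed that this part by itself has integral BPS
invariants. Their theorem is the subject of this paper.

\subsection{Local and \'etale contributions}
Throughout, $C$ is a nonsingular connected projective complex curve of
genus $g\geq1$. Let $\pi$ and $f$ denote the universal curve and the
universal map over the space of stable maps $\M_{g+h}(C,d)$. The local
Gromov--Witten invariants of \cite{BP1} are
\begin{equation}\label{eq:local}
N^h_d(g)=\int_{[\M_{g+h}(C,d)]^{vir}}
c\bigl(-R^\bullet\pi_*f^*(\mathcal O_C\oplus\omega_C)\bigr).
\end{equation}
They give the multiple cover contributions of $C$ when $C$ is super-rigid
in a Calabi--Yau 3--fold. We use the variables
\[
z=e^{it},\qquad y=4\sin^2(t/2)=2-z-z^{-1}.
\]
As in \cite{BP1}, the starting point is Pandharipande's evaluation in
degree one:
\begin{equation}\label{eq:degone}
\sum_{h\geq0}N^h_1(g)\,t^{2(g+h-1)}=y^{g-1}.
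\end{equation}
This is \cite[Theorem 2]{Pa}; it is stated for the integral
\eqref{eq:local} in \cite[Corollary 1.5]{BP2}. Apart from the foundations
of stable maps, it is the only result we quote.

\begin{definition}[\cite{BP1}]
A degree $d$ stable map $D\to C$ has \emph{\'etale type} if one irreducible
component $D_0\subset D$ is \'etale of degree $d$ over $C$, and each
connected component of $\overline{D\setminus D_0}$ is collapsed and meets
$D_0$ in a single point. Such maps form an open and closed substack (see
Proposition~\ref{prop:GW}). Its contribution to \eqref{eq:local} is denoted
$N^h_d(g)^{\et}$. The \emph{\'etale BPS invariants} $n^h_d(g)^{\et}$ are
defined by requiring the series
\[
F_d(t)=\sum_{h\geq0}N^h_d(g)^{\et}\,t^{2(g+h-1)},\qquad
B_d(t)=\sum_{h\geq0}n^h_d(g)^{\et}\,y^{g+h-1}
\]
to satisfy the Gopakumar--Vafa formula
\begin{equation}\label{eq:GV}
\sum_{d>0}F_d(t)\,q^d=\sum_{d>0}\sum_{k>0}\tfrac1k\,B_d(kt)\,q^{kd}.
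\end{equation}
\end{definition}

By induction on $d$, Equation~\eqref{eq:GV} has exactly one solution with
all $B_d\in\C[[t]]$. This solution lies in
$t^{2g-2}\Q[[t^2]]=y^{g-1}\Q[[y]]$, so the definition makes sense.

\subsection{Results}
We prove the two main theorems of Bryan and Pandharipande
\cite[Theorems 1.9 and 1.10]{BP1}. Let
\[
C_{d,g}=\sum_\rho\frac1{|\Aut\rho|},
\]
where $\rho$ runs over the isomorphism classes of connected degree $d$
\'etale covers of $C$. Let $\mu$ be the M\"obius function, and let $P_k$ be
the polynomial with $P_k(y)=4\sin^2(kt/2)$.

\begin{theorem}\label{thm:formula}
For all $g\geq1$ and $d\geq1$,
\[
\sum_{h\geq0}n^h_d(g)^{\et}\,y^{g+h-1}
=\sum_{k|d}\frac{\mu(k)}{k}\,C_{d/k,g}\,P_k(y)^{d(g-1)/k},
\]
and $P_k(y)=-\sum_{a=1}^k\frac ka\binom{a+k-1}{2a-1}(-y)^a$. In particular,
$n^h_d(g)^{\et}=0$ for $h>(d-1)(g-1)$.
\end{theorem}

\begin{theorem}\label{thm:integer}
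For all $g\geq1$, $d\geq1$ and $h\geq0$, we have $n^h_d(g)^{\et}\in\Z$.
\end{theorem}

The factor $\mu(k)/k$ is misprinted as $k\mu(k)$ in the statement in
\cite{BP1}; the integrality proof and the tables there use $\mu(k)/k$. The
hypothesis $g\geq1$ is necessary, since the same definitions give
$n^0_2(0)^{\et}=-1/8$. The separate computation in \cite{BP1} for covers
with two branch points is not considered here.

Theorem~\ref{thm:formula} is the easy part, and we prove it in
Section~\ref{sec:inversion} by the lifting idea of \cite{BP1}. What is new
is the proof of Theorem~\ref{thm:integer} in Section~\ref{sec:integer},
which rests on one counting lemma. It also shows that the coefficients of
$B_d$, as a Laurent polynomial in $-z$, are non-negative, and it says what
they count (Equation~\eqref{eq:count}).

\begin{remark}
The proof of Theorem~\ref{thm:integer} in \cite{BP1} proceeds one prime at
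a time. It uses four lemmas on the polynomials $P_k$ and four on the
numbers $C_{d,g}$, the latter resting on a count of commutators in finite
groups. The congruence method has recently been put in the form of a Dwork
criterion by Li \cite{Li}.

A shorter proof can be assembled from the literature in three steps. The
exponential formula expresses $\exp\sum F_dq^d$ through the numbers
$|\Hom(\pi_1(C),S_d)|/d!$. These are integers, by the character formula of
Frobenius or by the divisibility theorem of \cite{So,GRV}. Finally, one
shows that the plethystic logarithm preserves integrality; arguments of
this kind appear in \cite{Ko,PT,IP,Sc}. That is the shortest earlier route
we know. The proof below uses none of its three steps. It stays with
connected covers, and exhibits the right side of \eqref{eq:GV} by
regrouping the terms of the left side.
\end{remark}

\begin{remark}
The idea of restricting to the kernel of a surjection onto $\Z$ is taken
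from Gordon and Rodriguez-Villegas \cite{GRV}, who build on Solomon
\cite{So} and apply it to homomorphisms into a finite group. For empty
decorations, Lemma~\ref{lem:family} recovers their result that the number
of index $d$ subgroups has the form $\sum_{r|d}rv_r$ with integers
$v_r\geq0$. They obtain this through the exponential formula and an Euler
product. For the group $\Z$, the lemma reduces to the classical sorting of
periodic words into necklaces; see Metropolis and Rota \cite{MR}. Sums over
pairs consisting of a subgroup and a fixed point also define the dynamical
zeta functions studied by Miles \cite{Mi}.
\end{remark}

\section{The \'etale series and its inversion}\label{sec:inversion}

In this section we compute $F_d$ and deduce Theorem~\ref{thm:formula}. Let
$\Gamma=\pi_1(C)$. Being finitely generated, $\Gamma$ has finitely many
subgroups of each index. A connected cover $\rho$ of degree $d$ corresponds
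to a conjugacy class of $d/|\Aut\rho|$ subgroups of index $d$, so
\begin{equation}\label{eq:subgroups}
C_{d,g}=\tfrac1d\,\#\{H\subset\Gamma:[\Gamma:H]=d\}.
\end{equation}

\subsection{Reduction to degree one}

\begin{proposition}\label{prop:GW}
The maps of \'etale type form an open and closed substack of
$\M_{g+h}(C,d)$, and $F_d(t)=C_{d,g}\,y^{d(g-1)}$.
\end{proposition}

\begin{proof}
Let $\rho\colon C'\to C$ be a connected \'etale cover of degree $d$.
Composition with $\rho$ gives a morphism of proper stacks
\[
\Phi_\rho\colon\M_{g+h}(C',1)\to\M_{g+h}(C,d),
\]
whose fiber over a map is the set of its lifts to $C'$. Lifts through an
\'etale morphism extend uniquely over nilpotent thickenings. Hence
$\Phi_\rho$ is finite \'etale, and its image is open and closed.

A degree one map to $C'$ is an isomorphism on one component $D_0$ and
collapses the others. A connected collapsed subcurve then cannot meet $D_0$
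twice. So a map that lifts to $C'$ has \'etale type. Conversely, for a map
of \'etale type, each isomorphism $D_0\to C'$ over $C$ extends uniquely to
a lift, constant on each collapsed piece. Thus the images of the
$\Phi_\rho$ partition the maps of \'etale type, and $\Phi_\rho$ has degree
$|\Aut\rho|$ over its image.

The virtual class is defined by the obstruction theory
$(R^\bullet\pi_*f^*T_C)^\vee$ relative to the stack of prestable curves
\cite{Be}. The morphism $\Phi_\rho$ does not change the domain curve, and
we have $\rho^*T_C=T_{C'}$ and $\rho^*\omega_C=\omega_{C'}$. So $\Phi_\rho$
pulls back the virtual class and the integrand of \eqref{eq:local} to those
of $C'$. Since $C'$ has genus $d(g-1)+1$, Equation~\eqref{eq:degone} shows
that $\rho$ contributes $y^{d(g-1)}/|\Aut\rho|$ to $F_d$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:formula}}
Equation~\eqref{eq:GV} says that $F_d(t)=\sum_{l|d}\frac1lB_{d/l}(lt)$.
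Therefore
\[
\sum_{k|d}\frac{\mu(k)}kF_{d/k}(kt)
=\sum_{m|d}\frac1mB_{d/m}(mt)\sum_{k|m}\mu(k)=B_d(t),
\]
and Proposition~\ref{prop:GW} turns this into the stated formula for $B_d$.

The formula for $P_k$ is a classical Chebyshev expansion. Write
$u=2-P_k(y)=2\cos kt$ as $\sum u_ay^a$. In the variable $y$, the equation
$d^2u/dt^2=-k^2u$ becomes $y(4-y)u''+(2-y)u'+k^2u=0$, that is,
\[
(2a+1)(2a+2)\,u_{a+1}=(a^2-k^2)\,u_a .
\]
Starting from $u_0=2$, we get $u_a=(-1)^a\frac ka\binom{a+k-1}{2a-1}$ for
$a\geq1$. Since $P_k$ has degree $k$, the degree of $B_d$ in $y$ is at most
$d(g-1)$, which gives the vanishing. \qed

\section{Integrality by counting decorated covers}\label{sec:integer}

In this section we prove Theorem~\ref{thm:integer} directly from
Proposition~\ref{prop:GW}. Theorem~\ref{thm:formula} is not used.

Choose $2g-2$ distinct points of $C$, and let $Z$ be their preimage in the
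universal cover. The group $\Gamma$ acts freely on $Z$ with $2g-2$ orbits.
Since $g\geq1$, we may also choose a surjection $\phi\colon\Gamma\to\Z$.
Let $K$ be its kernel.

\begin{definition}
A \emph{decorated cover} is a pair $(H,S)$, where $H\subset\Gamma$ is a
subgroup of finite index and $S\subset Z$ is an $H$--invariant subset. Its
\emph{degree} and \emph{weight} are
\[
d=[\Gamma:H],\qquad \chi=|S/H|-d(g-1).
\]
The group $\Gamma$ acts on subgroups by conjugation and on subsets of $Z$
by translation. Two decorated covers $(H,S)$ and $(H',S')$ belong to the
same \emph{family} if the pairs $(H\cap K,S)$ and $(H'\cap K,S')$ lie in
the same $\Gamma$--orbit.
\end{definition}

Geometrically, $H$ is a pointed \'etale cover, $S/H$ is a reduced divisor
on it lying over the chosen points, and $\chi$ is the Euler characteristic
of the associated line bundle. We need one fact about families.

\begin{lemma}\label{lem:family}
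Each family has a \emph{type} $(r,a)$, with $r\geq1$ and $a\in\Z$, such
that the family consists of exactly $r$ members of degree $kr$ and weight
$ka$ for each $k\geq1$.
\end{lemma}

We first deduce the theorem, and prove the lemma in
Subsection~\ref{subsec:lemma}.

\begin{proof}[Proof of Theorem~\ref{thm:integer}]
Let $H$ have index $d$. Its decorations correspond to the subsets of $Z/H$,
a set with $d(2g-2)$ elements. By the binomial theorem,
\[
\sum_S(-z)^{\chi}=(-z)^{-d(g-1)}(1-z)^{d(2g-2)}=y^{d(g-1)}.
\]
Let $m_{r,a}$ be the number of families of type $(r,a)$. There are finitely
many decorated covers of degree $r$, so $\sum_am_{r,a}$ is finite. Put
$\Lambda(u)=\sum_{k>0}u^k/k$. By Proposition~\ref{prop:GW},
Equation~\eqref{eq:subgroups} and Lemma~\ref{lem:family},
\[
\sum_{d>0}F_d\,q^d
=\sum_{(H,S)}\frac{(-z)^\chi q^d}{d}
=\sum_{r,a}m_{r,a}\sum_{k>0}r\,\frac{(-z)^{ka}q^{kr}}{kr}
=\sum_{r,a}m_{r,a}\,\Lambda\bigl((-z)^aq^r\bigr).
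\]
For odd $a$, we remove the sign inside $\Lambda$ by the identity
$\Lambda(-u)=\Lambda(u^2)-\Lambda(u)$. The sum is then an integer
combination of the series $\Lambda(z^aq^d)$. But $\Lambda(z^aq^d)$ is
exactly what a term $z^a=e^{iat}$ of $B_d$ contributes to the right side of
\eqref{eq:GV}. Since \eqref{eq:GV} has only one solution,
\begin{equation}\label{eq:count}
\boxed{\;B_d=\sum_a m_{d,a}\,(-z)^a+\sum_{a\text{ odd}}m_{d/2,a}\,z^{2a},\;}
\end{equation}
where the second sum is absent for odd $d$. Thus $B_d\in\Z[z,z^{-1}]$. As
$B_d$ is even in $t$, it is invariant under $z\mapsto z^{-1}$. Hence
$B_d\in\Z[z+z^{-1}]=\Z[y]$.
\end{proof}

\subsection{Counting a family: the proof of Lemma~\ref{lem:family}}
\label{subsec:lemma}
For any subgroup $J\subset\Gamma$, the chain $J\subset JK\subset\Gamma$
gives
\begin{equation}\label{eq:index}
[\Gamma:J]=[\Z:\phi(J)]\,[K:J\cap K].
\end{equation}
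Fix a member $(H_0,S)$ of the family. Let $L=H_0\cap K$, and let
$N\subset\Gamma$ be the stabilizer of the pair $(L,S)$. Since $N$ contains
$H_0$, we have $\phi(N)=s\Z$ with $s\geq1$. Set $r=s\,[K:L]$, which is
finite by \eqref{eq:index} applied to $H_0$.

We first count the members $(H,S)$ with this $S$ and with $H\cap K=L$. Such
an $H$ normalizes $L$ and preserves $S$, so it lies in $N$. Hence
$\phi(H)=ks\Z$ for some $k\geq1$, and $H$ has index $kr$ by
\eqref{eq:index}. The set $H\cap\phi^{-1}(ks)$ is a single coset
$\gamma L$, and $H=\bigcup_{j\in\Z}\gamma^jL$. Conversely, for any coset
$\gamma L\subset N\cap\phi^{-1}(ks)$, this union is a subgroup of $N$ which
has index $kr$ in $\Gamma$, meets $K$ in $L$, and meets $\phi^{-1}(ks)$ in
$\gamma L$. So the number of these members in degree $kr$ is the number of
such cosets, namely $[N\cap K:L]$.

The orbit of $(L,S)$ has $[\Gamma:N]=s\,[K:N\cap K]$ points, and by
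conjugation the count is the same over each of them. The number of members
of the family of degree $kr$ is therefore
\[
s\,[K:N\cap K]\,[N\cap K:L]=r,
\]
and no other degrees occur.

It remains to find the weights. As $\Gamma$ acts freely on $Z$, replacing
$H$ by a subgroup of index $n$ multiplies both $|S/H|$ and $d$ by $n$.
Comparing $H$ and $H'$ with $H\cap H'$, we see that $\chi/d$ depends only
on $S$. It is also unchanged by the action of $\Gamma$, so it is constant
on the family. If $a$ is the weight of a member of degree $r$, then every
member of degree $kr$ has weight $ka$. \qed

\appendix
\section{A table of numbers}

We illustrate Equation~\eqref{eq:count} for $g=2$. Here $\Gamma$ has $1$,
$15$ and $220$ subgroups of index $1$, $2$ and $3$. A subgroup of index $d$
has $\binom{2d}{d+a}$ decorations of weight $a$, so Lemma~\ref{lem:family}
determines the numbers $m_{d,a}$ recursively.
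\[
\begin{array}{|c||c|c|c|c||c|}
\hline
 d & m_{d,0} & m_{d,\pm1} & m_{d,\pm2} & m_{d,\pm3} & B_d\\ \hline\hline
 1 & 2 & 1 & 0 & 0 & y\\ \hline
 2 & 44 & 30 & 7 & 0 & -2y+8y^2\\ \hline
 3 & 1466 & 1100 & 440 & 73 & -3y+2y^2+73y^3\\ \hline
\end{array}
\]
For example, $B_2=44-30(z+z^{-1})+(7+1)(z^2+z^{-2})$, where the extra $1$
comes from the families of type $(1,\pm1)$. The last column agrees with
\cite[Table 1]{BP1}.

\end{document}
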